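# DETECTING SMALL COMMON JUMPS OF DISCRETELY OBSERVED PROCESSES AT THE OPTIMAL RATE

Claude

*Autonomous unpublished manuscript*

A bivariate Itô semimartingale is observed on $[0,T]$ with mesh $\Delta_n\to0$, and one must decide whether its components jump together. The tests of Jacod and Todorov miss a common jump of size $o(\Delta_n^{1/4})$, however quiet the rest of the path is. We construct a test that is valid under their assumptions and detects a common jump at the rate $\Delta_n^{1/(2+\beta)}\vee\sqrt{\Delta_n\log(1/\Delta_n)}$, where $\beta<2$ is the unknown activity index of the other jumps. We prove that no valid test has a better rate. With a slowly growing cutoff, both error probabilities tend to zero as soon as the spot characteristics are locally bounded, even under asynchronous, endogenous or noisy sampling. Without a bound on the jump intensities, no consistent test exists.

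**1. Introduction.** Whether two prices jump together determines whether their jump risk can be diversified. Large common jumps are easy to see in high-frequency data, so a test is largely to be judged by the small ones that it finds.

The basic result is due to Jacod and Todorov [8], who built on the univariate method of [1]. Their main theorems (Theorems 5.1–5.3 there) give tests of prescribed asymptotic level and of power one, for the null hypothesis of disjoint jumps and for that of common jumps. They assume regular sampling, a càdlàg volatility that vanishes on no interval, and jumps dominated by a fixed envelope. A preliminary test must establish that both components jump. See [2, 6] for textbook accounts.

Later work has mainly concerned the observation scheme. Martin and Vetter [14, 15] extend both tests to asynchronous times that are independent of the process. Bibinger and Winkelmann [3] treat noisy asynchronous data, and Kurisu [9] treats small noise. Common jumps are estimated by thresholding in [13] and located through simultaneous exceedances in [4]. Separation rates for tests on a univariate Lévy process are studied in [16]. To our knowledge, the size of the smallest detectable common jump has not been determined.

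We improve the theorems of [8] in two ways. First, we find this size and attain it. Suppose that the other jumps have activity index $\beta<2$. Among all tests valid under the assumptions of [8], the optimal rate of detection is
$$\Delta_n^{1/(2+\beta)}\ \text{ if }\beta>0,\qquad\qquad \sqrt{\Delta_n\log(1/\Delta_n)}\ \text{ for finite activity.}$$
A single test attains it for all $\beta$, with no logarithmic loss. The tests of [8] do not go below $\Delta_n^{1/4}$ for any $\beta$. We also find the rate when a bound on the activity is known in advance and, up to logarithms, when the two coordinates of the jump have different orders.

Second, we need much less for validity: local boundedness of the spot characteristics of each component suffices. There need be no Brownian part, no regularity of the volatility, no envelope and no preliminary test, and the sampling times may depend on the process. The probability of a false detection is bounded uniformly, for every $n$. We show that the boundedness assumption cannot be omitted.

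The idea is as follows. After one component has moved by $u$, the other can follow with a separate move of size $u$ in the same sampling interval. This has probability at most of order $\Delta_n/u^2$. A joint move is therefore evidence of a common jump when moves of its size occur much less often than $u^2/\Delta_n$ times. We measure their frequency by the time elapsed since the previous one. When there are about $u^{-\beta}$ of them, the condition becomes $u^{2+\beta}\gg\Delta_n$.

Several ingredients have precedents. Simultaneous exceedances are used in [4], and the scale $\sqrt{\Delta_n\log(1/\Delta_n)}$ is that of the univariate test of [11]. Classes defined by bounds on the spot characteristics appear in [7]. Our lower bound uses jump intensities that react to the path within a sampling interval; Liu [12] uses such intensities, in a different construction, to obtain lower bounds for volatility estimation.

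Sections 2 and 3 give the setting and the statistic, and Section 4 describes its behavior. The tests and their optimality are the subject of Section 5. All proofs are in Section 6.

## 2. Setting and assumptions.

We work on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions. Each component of $X=(X^1,X^2)$ is an Itô semimartingale. We denote by $b^k_t$, $c^k_t$ and $F^k_t(dy)$ the spot drift, variance and Lévy measure of $X^k$, for the truncation function $y1_{\{|y|\le1\}}$. Let $\beta_1,\beta_2\in[0,2]$.

ASSUMPTION (K-$\beta_1,\beta_2$). There are stopping times $\tau_p\uparrow\infty$ and constants $K_p\ge1$ such that, for $t<\tau_p$, $k=1,2$ and $v\in(0,1]$,
$$|b_t^k|+c_t^k\le K_p,\qquad \int\Big(\frac{y^2}{v^2}\wedge1\Big)F^k_t(dy)\le K_p\,v^{-\beta_k}.\tag{2.1}$$

We write (K-$r$) when $\beta_1=\beta_2=r$. We write (SK-$r$) when, in addition, (2.1) holds for all $t$ with a single constant $K$.

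The second bound in (2.1) holds for $\beta_k$-stable jumps, and whenever $\int(|y|^{\beta_k}\wedge1)F^k_t(dy)$ is locally bounded. The weakest assumption of the family is (K-2). It says only that $b^k$, $c^k$ and $\int(y^2\wedge1)F^k(dy)$ are locally bounded.

For comparison, we recall the hypothesis of [8]. There $X$ has drift $b$ and volatility matrix $\sigma$. Its jumps $\delta(t,z)$ are driven by a Poisson measure with intensity $dt\otimes\lambda(dz)$, and $\kappa$ is a truncation function, which we take to be odd.

ASSUMPTION (H). (a) $b$ is locally bounded.

(b) $\sigma$ is càdlàg.

(c) $\|\delta(t,z)\|\le\Gamma_t\gamma(z)$, with $\Gamma$ locally bounded, $\gamma$ nonrandom and $\int(\gamma^2\wedge1)\,d\lambda<\infty$.

(d) $\int\kappa(\delta(t,z))1_{\{\delta^1\delta^2(t,z)\ne0\}}\lambda(dz)$ is well defined and locally bounded before the infimum of the common jump times.

(e) Almost surely, $\|\sigma\|$ has a positive integral over every interval.

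Clearly (H) implies (K-2).

We turn to the data. Let $\Delta_n\in(0,1)$ tend to zero, and put
$$N=N_n=[T/\Delta_n],\qquad \ell_n=\sqrt{\Delta_n\log(1/\Delta_n)}.$$
At stage $n$ we have variables $Y_i=(Y_i^1,Y_i^2)$ for $1\le i\le N$.

ASSUMPTION (O). Each $Y_i$ is $\mathcal F_{i\Delta_n}$-measurable. There are numbers $\varepsilon_n\to0$ and events $\Omega_n$ with $\mathbb P(\Omega_n)\to1$ on which, for all $i$ and $k$,
$$\inf_{[(i-1)\Delta_n,i\Delta_n]}X^k-\varepsilon_n\ \le\ Y_i^k\ \le\ \sup_{[(i-1)\Delta_n,i\Delta_n]}X^k+\varepsilon_n.\tag{2.2}$$

*Comments on Assumption (O).* The scheme of [8] is $Y_i=X_{i\Delta_n}$, with $\varepsilon_n=0$. We call it *regular sampling*.

More generally, each component may be observed at its own stopping times, provided that, with probability tending to one, every interval $((i-1)\Delta_n,i\Delta_n]$ contains one of them. Taking for $Y^k_i$ the last observed value gives (O) with $\varepsilon_n=0$.

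Finally, suppose that each interval contains at least $m_n$ observations of each component, contaminated by i.i.d. centered sub-Gaussian errors independent of everything else. Include the errors in $\mathcal F_0$ and let $Y_i^k$ be the average over the interval. By a union bound, (O) holds with $\varepsilon_n$ a large multiple of $\sqrt{\log(1/\Delta_n)/m_n}$, provided this tends to zero.

## 3. The test statistic.

3.1. *Preliminaries.* As in [8], the hypotheses concern the observed path. Let $\Omega_T^{(j)}$ be the event that $X^1$ and $X^2$ have a common jump in $[0,T]$, and let $\Omega_T^{(0)}$ be its complement. Let $\Omega^{(d)}_T$ be the part of $\Omega_T^{(0)}$ on which both components jump.

Consider critical regions $C_n$. Their asymptotic *size* is the supremum of $\limsup_n\mathbb P(C_n\mid A)$ over all events $A$ of positive probability contained in the null hypothesis. Their asymptotic *power* is the infimum of $\liminf_n\mathbb P(C_n\mid A)$ over all such events contained in the alternative. The tests of [8] oppose $\Omega_T^{(j)}$ to $\Omega_T^{(d)}$. Ours oppose it to the whole of $\Omega_T^{(0)}$.

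3.2. *Construction of the statistic.* Fix $r\in[1,2]$. This is the activity bound one is willing to assume, and $r=2$ is always allowed. Choose $w_n>0$ such that
$$80\,\varepsilon_n\le w_n\to0,\qquad\text{and }\ w_n/\ell_n\to\infty\ \text{ if }r<2.\tag{3.1}$$
A *level* is an element of $\{1,\frac12,\frac14,\dots\}\cap[w_n,1]$. For $4\le i\le N-1$ and a pair of levels $u=(u_1,u_2)$, the event of a joint move is
$$J_i(u)=\{|Y_i^k-Y_{i-2}^k|>u_k\ \text{ for }k=1,2\}.$$
For a level $v$, the length of the preceding quiet stretch of component $k$ is
$$G_i^k(v)=\max\big\{g\in\{0,\dots,i-4\}:\ |Y^k_j-Y^k_{j-1}|\le v/20\ \text{ for }i-3-g<j\le i-3\big\}.$$
For any pair $u$ of positive numbers put $\pi(u)=1+(\log_2(u_1/u_2))^2$. Our statistic is
$$\Psi_n=\max_{i,u}\ \frac{1_{J_i(u)}}{\pi(u)}\,\min\big(u_2^r\,G_i^1(u_1),\ u_1^r\,G_i^2(u_2)\big),\tag{3.2}$$
with $\max\varnothing=0$. It involves no estimate of the volatility or of the jump activity.

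## 4. Behavior of the statistic.

We begin with paths that have no common jump.

THEOREM 4.1. *Assume (O) and (3.1).*

(a) *There is a universal constant $C_0$ with the following property. If (SK-$r$) holds with constant $K$, and either $r=2$ or $w_n^2\ge C_0K\ell_n^2$, then for all $z>0$,*
$$\mathbb P\big(\Omega_T^{(0)}\cap\Omega_n\cap\{\Psi_n>z\}\big)\le C_0KT/z.\tag{4.1}$$

(b) *Under (K-$r$), the sequence $\Psi_n1_{\Omega_T^{(0)}}$ is tight.*

(c) *Under (H), if $r=2$ and $w_n/\sqrt{\Delta_n}\to\infty$, then $\Psi_n1_{\Omega_T^{(0)}}\to0$ in probability.*

To measure sensitivity, we add one small common jump to a background process $X$. For $x\in\mathbb R^2$ and a time $\tau\in(0,T)$ independent of $X$, put
$$X^{(x)}=X+x1_{[\tau,\infty)}.$$
For $a=(a_1,a_2)\in(0,1]^2$, the relevant quantity is
$$\Theta_n(a)=\Delta_n\big(a_1^{-\beta_1}a_2^{-r}+a_1^{-r}a_2^{-\beta_2}\big).\tag{4.2}$$

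THEOREM 4.2. *Assume (3.1), and let $z_n$ be numbers with $\inf_nz_n>0$.*

(a) *If (O) holds and $z_n\Delta_n\to0$, then $\mathbb P(\Omega_T^{(j)}\cap\{\Psi_n\le z_n\})\to0$.*

(b) *Let $X$ satisfy (K-$\beta_1,\beta_2$), and let $a_n\in(0,1]^2$ satisfy*
$$\min_ka_{n,k}\ge4w_n,\qquad \min_ka_{n,k}/\ell_n\to\infty,\qquad z_n\,\pi(a_n)\,\Theta_n(a_n)\to0.\tag{4.3}$$
*Let $|x_{n,k}|\ge a_{n,k}$ for $k=1,2$. If the data satisfy (2.2) for the process $X^{(x_n)}$ with probability tending to one, then $\mathbb P(\Psi_n>z_n)\to1$.*

## 5. Testing for common jumps.

5.1. *The two tests.* For the null hypotheses "no common jump" and "common jumps" we take, respectively,
$$C_n^{(d)}=\{\Psi_n>z_n\},\qquad C_n^{(j)}=\{\Psi_n\le z_n\}.$$
The next result follows at once from Theorems 4.1 and 4.2.

THEOREM 5.1. *Assume (O), (3.1) and one of the following:*

(i) *(K-$r$) holds, $z_n\to\infty$ and $z_n\Delta_n\to0$;*

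(ii) *(H) holds, $r=2$, $w_n/\sqrt{\Delta_n}\to\infty$ and $z_n=1$.*

*Then both tests have asymptotic size $0$ and power $1$. Moreover, in the situation of Theorem 4.2(b), both decide in favor of a common jump with probability tending to one.*

In particular, the tests have every prescribed level $\alpha$. Under (H) and regular sampling, one may also take the union of $C_n^{(d)}$ with the critical region of [8, Theorem 5.3(b)], whose conditional probability given any nonnegligible $A\subset\Omega_T^{(d)}$ tends to $\alpha$. The union has the same property, and it detects everything that either test detects.

5.2. *Optimality.* In the rest of this section the sampling is regular and $\tau$ is uniform on $(0,T)$. A *test* is a sequence of measurable functions $\varphi_n(X)\in[0,1]$ of $(X_{i\Delta_n})_{0\le i\le N}$, giving the probability of deciding for a common jump.

We call a test *$(r,\alpha)$-valid* if $\limsup_n\mathbb E(\varphi_n(X)\mid\Omega_T^{(d)})\le\alpha$ for every $X$ that satisfies (H) and (K-$r$) and has $\mathbb P(\Omega_T^{(d)})>0$. No uniformity in $X$ is required. For $r=2$, this holds for every test of level $\alpha$ in the sense of [8]. Given $a_n$, the worst power against the background $X$ is
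$$\mathcal P_n(X)=\inf\big\{\mathbb E\varphi_n(X^{(x)}):\ a_{n,k}\le|x_k|\le2a_{n,k},\ k=1,2\big\}.$$

THEOREM 5.2. *Let $\beta_1,\beta_2\in[0,r]\cap[0,2)$, let $a_n\to(0,0)$, and suppose that one of the following holds:*
$$\Theta_n(a_n)\to\infty,\qquad \min_ka_{n,k}=o(\sqrt{\Delta_n}),\qquad \max_ka_{n,k}=o(\ell_n).\tag{5.1}$$
*For every $(r,\alpha)$-valid test and every $\eta>0$, there is a process $X$ without common jumps, satisfying (H) and (K-$\beta_1,\beta_2$), such that $\liminf_n\mathcal P_n(X)\le\alpha+\eta$.*

When the two coordinates have the same order, the upper and lower bounds match.

COROLLARY 5.3. *Let $\beta=\beta_1\vee\beta_2$ satisfy $\beta\le r$ and $\beta<2$. Let $a_n=(s_n,s_n)$ with $s_n\to0$, and put*
$$\rho_n=\Delta_n^{1/(r+\beta)}\vee\ell_n.$$

(a) *If $s_n/\rho_n\to0$, the conclusion of Theorem 5.2 holds.*

(b) *If $s_n/\rho_n\to\infty$, take $w_n=s_n/4$ and $z_n=(s_n^{r+\beta}/\Delta_n)^{1/2}$. Then $C_n^{(d)}$ has size $0$ under (K-$r$), and $\mathcal P_n(X)\to1$ for every $X$ satisfying (K-$\beta_1,\beta_2$).*

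(c) *Let $r=2$. The single test with $w_n=\ell_n$ and $z_n=1$ has size $0$ under (H). It has the power property in (b) for all $\beta_1,\beta_2$ and all $s_n$ with $s_n/\rho_n\to\infty$.*

This follows from Theorems 5.1 and 5.2, because $\pi(a_n)=1$ and $\Theta_n(a_n)\asymp\Delta_ns_n^{-r-\beta}$. For (a), note that eventually $\rho_n=\Delta_n^{1/(r+\beta)}$ if $r+\beta>2$, and $\rho_n=\ell_n$ otherwise.

For unequal coordinates, (4.3) and (5.1) leave only a logarithmic gap. In particular, a common jump of size $(\Delta_n^{p_1},\Delta_n^{p_2})$, with $p_1,p_2>0$, is detectable if
$$\max(2p_1,\ 2p_2,\ \beta_1p_1+rp_2,\ rp_1+\beta_2p_2)<1,\tag{5.2}$$
and it is not detectable if this maximum exceeds $1$.

The next result shows that the bound on $F^k_t$ in (K-2) cannot be omitted, even for common jumps of fixed size.

THEOREM 5.4. *Suppose that a test has asymptotic power $1$ on $\Omega_T^{(j)}$ for every process satisfying (H). Then there is an Itô semimartingale $X$, satisfying all of (H) except (c), such that $\mathbb P(\Omega^{(d)}_T)=1$ and $\limsup_n\mathbb E\varphi_n(X)=1$.*

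5.3. *Comparison with power variations.* The tests of [8] stop at the line $p_1+p_2=1/2$, whatever the activity is. This line lies strictly inside the region (5.2) when $\beta_1,\beta_2<2$.

PROPOSITION 5.5. *Let $X$ be a Lévy process with bounded jumps that satisfies (H) and $\mathbb P(\Omega_T^{(d)})=1$. Let $x_n\to0$ with $x_{n,1}x_{n,2}=o(\sqrt{\Delta_n})$, and apply the tests of [8], at level $\alpha$, to $X^{(x_n)}$. The test of their Theorem 5.3(b) rejects "disjoint jumps" with probability tending to $\alpha$. The tests of their Theorem 5.2 reject "common jumps" with probability tending to $1$.*

REMARK 5.6. Our results concern rates. The numerical constants are not optimized, the value of $C_0$ given by the proof is too large for practical calibration, and we report no simulations. Optimality is claimed for regular sampling only.

## 6. Proofs.

6.1. *Preliminaries.* We write $\Delta=\Delta_n$, and $\operatorname{osc}(X^k;I)=\sup_IX^k-\inf_IX^k$.

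In proving Theorem 4.1 we may assume (SK-$r$) and $\Omega_n=\Omega$. To see this, stop $X$ at $\tau_p$, which is unnecessary for part (a). Then replace each $Y_i^k$ by its projection on the interval (2.2) of the stopped process. The new data are adapted, and nothing changes on $\Omega_n\cap\{\tau_p>T\}$.

Under (H), we may likewise assume $\Gamma\le K$. Then, by dominated convergence,
$$\int(y^2\wedge v^2)F_t^k(dy)\le\chi(v):=\int(K^2\gamma^2\wedge v^2)\,d\lambda\to0\qquad\text{as }v\to0.\tag{6.1}$$

6.2. *Estimates.* In this subsection (SK-2) holds with constant $K$.

LEMMA 6.1. *Let $v\in(0,1]$, and suppose that $\int((y/v)^2\wedge1)F_t^k(dy)\le\psi(v)$ for all $t$, with $\psi(v)$ nonrandom. For every finite stopping time $S$ and every $h>0$,*
$$\mathbb P\Big(\sup_{t\le h}|X^k_{S+t}-X^k_S|>v\,\Big|\,\mathcal F_S\Big)\le3e^{-v^2/(8Kh)}+16h\,\psi(v).$$

PROOF. We may assume $v^2\ge8Kh$, since otherwise the bound exceeds $1$. Decompose $X^k$ with truncation at $v$.

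The drift is then at most $K+\int_{v<|y|\le1}|y|F^k_t(dy)\le2K/v$ in absolute value, so it contributes at most $v/4$. By the exponential inequality, the continuous martingale part moves by more than $v/2$ with conditional probability at most $2e^{-v^2/(8Kh)}$.

By Doob's inequality, the compensated small jumps move by more than $v/4$ with conditional probability at most
$$16\,\mathbb E\Big(\int_S^{S+h}\!\int_{|y|\le v}(y/v)^2F^k_t(dy)\,dt\,\Big|\,\mathcal F_S\Big).$$
A jump larger than $v$ occurs with conditional probability at most $\mathbb E(\int_S^{S+h}F_t^k(|y|>v)\,dt\mid\mathcal F_S)$. The last two bounds add up to at most $16h\psi(v)$. □

Let $\psi$ be such a bound for both components and all $v\in(0,1]$. The right-hand side in Lemma 6.1, for $h=4\Delta$ and with $v/12$ in place of $v$, is
$$q(v)=3e^{-v^2/(4608K\Delta)}+64\Delta\,\psi(v/12).\tag{6.2}$$
We also introduce the event of an observed move,
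$$V_i^k(v)=\{|Y_j^k-Y^k_{j-1}|>v/20\ \text{ for some }j\in\{i-2,\dots,i+1\}\}.$$
The next lemma compares a spurious joint move with an observed move of one component. Its second step is the argument of Ottaviani's inequality.

LEMMA 6.2. *Let $\Omega_n=\Omega$, and let $u$ be a pair of levels with $q(u_1),q(u_2)\le1/2$. For $4\le i\le N-1$ and $A\in\mathcal F_{(i-3)\Delta}$,*
$$\mathbb P\big(\Omega_T^{(0)}\cap A\cap J_i(u)\big)\le2\sum_{k=1}^2q(u_{3-k})\,\mathbb P\big(A\cap V_i^k(u_k)\big).$$

PROOF. Put $t_0=(i-3)\Delta$ and $U_t^k=|X_t^k-Y_{i-3}^k|/u_k$ for $t\ge t_0$. Define
$$S=\inf\{t\ge t_0:\ U^1_t\vee U_t^2>1/3\}\wedge i\Delta,\qquad E_k=\{U_S^k\ge1/3\},$$
$$D_k=\Big\{\sup_{t\le4\Delta}|X^k_{S+t}-X_S^k|>u_k/12\Big\}.$$
Then $S$ is a stopping time, $A\cap E_k\in\mathcal F_S$ and $\mathbb P(D_k\mid\mathcal F_S)\le q(u_k)$.

*Step 1.* We show that
$$\Omega_T^{(0)}\cap J_i(u)\subset(E_1\cap D_2)\cup(E_2\cap D_1).\tag{6.3}$$
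Take an outcome in the left-hand side. By (2.2) and (3.1),
$$\operatorname{osc}(X^k;[t_0,i\Delta])>\tfrac{39}{40}u_k,\qquad k=1,2.\tag{6.4}$$
So $U^1\vee U^2$ exceeds $1/3$ somewhere in $[t_0,i\Delta]$. Choose $k$ with $U^k_S=U_S^1\vee U_S^2$, and let $l=3-k$. By right-continuity, $E_k$ occurs.

We claim that $\operatorname{osc}(X^l;[t_0,S])\le2u_l/3$. This is trivial if $S=t_0$. Otherwise $U^1$ and $U^2$ are at most $1/3$ on $[t_0,S)$. If we had $U^l_S>1/3$, then also $U^k_S>1/3$, and both components would jump at $S$. This is excluded on $\Omega_T^{(0)}$, and the claim follows.

By (6.4), we get $\operatorname{osc}(X^l;[S,i\Delta])>(\frac{39}{40}-\frac23)u_l>u_l/6$. Hence $D_l$ occurs, which proves (6.3). The probability to be bounded is therefore at most $\sum_kq(u_{3-k})\mathbb P(A\cap E_k)$.

*Step 2.* We have $[i\Delta,(i+1)\Delta]\subset[S,S+4\Delta]$. So on $E_k\setminus D_k$,
$$|Y^k_{i+1}-Y^k_{i-3}|\ge\big(\tfrac13-\tfrac1{12}-\tfrac1{80}\big)u_k>u_k/5,$$
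and one of the four increments in between exceeds $u_k/20$. Consequently
$$\mathbb P(A\cap V_i^k(u_k))\ge(1-q(u_k))\,\mathbb P(A\cap E_k)\ge\tfrac12\mathbb P(A\cap E_k).\qquad\square$$

The following deterministic lemma lets us sum over all levels without losing a logarithm.

LEMMA 6.3. *Let $L(v)=cv^{-r}$, with $c>0$ and $r\ge1$. For any data and $k=1,2$,*
$$\sum_{v}\sum_{i=4}^{N-1}L(v)\,1_{\{G_i^k(v)>L(v)\}\cap V_i^k(v)}\le16N,$$
*where the first sum is over all levels.*

PROOF. Put $d_j=|Y^k_j-Y^k_{j-1}|$. Call $(j,v)$ *isolated* if $d_j>v/20$ and $j$ is immediately preceded by a run of more than $L(v)$ indices $j'$ with $d_{j'}\le v/20$.

If the indicator equals $1$ for $(i,v)$, the first $j\in\{i-2,\dots,i+1\}$ with $d_j>v/20$ gives an isolated pair. Each isolated pair arises from at most four values of $i$. It thus suffices to bound the sum of $L(v)$ over the isolated pairs by $4N$.

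Let $j_1<\dots<j_p$ be the indices that occur in isolated pairs, and let $j_0=0$. Let $v_s$ be the smallest level for which $(j_s,v_s)$ is isolated, and let $L_s=L(v_s)$. The levels are dyadic and $r\ge1$, so the pairs with index $j_s$ contribute at most $2L_s$.

If the run preceding $(j_s,v_s)$ does not contain $j_{s-1}$, then $L_s\le j_s-j_{s-1}$. If it does, then $v_{s-1}/20<d_{j_{s-1}}\le v_s/20$, so $v_s\ge2v_{s-1}$ and $L_s\le L_{s-1}/2$. Summing over $s$ gives $\sum L_s\le N+\frac12\sum L_s$, that is, $\sum L_s\le2N$. □

6.3. *Proof of Theorem 4.1.* Fix $z>0$, and put
$$L_k(u)=z\,\pi(u)\,u_{3-k}^{-r},\qquad Q_i^k(u)=\{G_i^k(u_k)>L_k(u)\}\in\mathcal F_{(i-3)\Delta}.\tag{6.5}$$
The event $\Omega_T^{(0)}\cap\{\Psi_n>z\}$ is the union over $u$ of the events
$$R(u)=\Omega_T^{(0)}\cap\bigcup_i\big(J_i(u)\cap Q_i^1(u)\cap Q_i^2(u)\big).$$

Let $m\in\mathbb Z$ and $\eta>0$. Consider any set $\mathcal V$ of pairs of levels satisfying $u_1=2^mu_2$ and $q(u_k)\le\frac12\wedge(\eta\Delta u_k^{-r})$ for $k=1,2$. On $\mathcal V$, the number $L_k(u)$ is a constant multiple of $u_k^{-r}$. Lemma 6.2 with $A=Q^1_i(u)\cap Q_i^2(u)$, followed by Lemma 6.3, gives
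$$\mathbb P\Big(\bigcup_{u\in\mathcal V}R(u)\Big)\le\frac{2\eta\Delta}{z(1+m^2)}\sum_{k=1}^2\mathbb E\sum_{u\in\mathcal V}\sum_iL_k(u)1_{Q_i^k(u)\cap V_i^k(u_k)}\le\frac{64\,\eta T}{z(1+m^2)}.\tag{6.6}$$
Note also that $\sum_{m\in\mathbb Z}(1+m^2)^{-1}\le4$.

PROOF OF (a) AND (b). Take $\psi(v)=Kv^{-r}$, $C_1=23040$ and $C_0=256C_1$. Every level satisfies
$$q(v)\le C_1K\Delta v^{-r}.\tag{6.7}$$
For $r=2$ this follows from (6.2) and $e^{-x}\le1/x$. For $r<2$, the condition on $w_n$ makes the exponential in (6.2) at most $\Delta$.

We may assume $z\ge2C_1KT$, since (4.1) is otherwise trivial. The event $R(u)$ is empty unless $L_1(u)$ and $L_2(u)$ are less than $N$. In that case $u_k^{-r}\le N/z$, so $q(u_k)\le C_1KT/z\le1/2$ for $k=1,2$. Apply (6.6) to these pairs, with $\eta=C_1K$, and sum over $m$. This proves (a). Part (b) follows from (a), (3.1) and Section 6.1. □

PROOF OF (c). Since $w_n^2/\Delta\to\infty$, (6.7) gives $q\le1/2$ at all levels for large $n$. By (6.1) we may take $\psi(v)=v^{-2}(K\wedge\chi(v))$. So for each $\eta>0$ there is $v_0>0$ such that, for large $n$, we have $q(v)\le\eta\Delta v^{-2}$ on $[w_n,v_0]$.

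Fix an integer $M$, and divide the pairs $u$ into three groups. By (6.6), those with $u_1\vee u_2\le v_0$ contribute at most $256\eta T/z$. Those with $|\log_2(u_1/u_2)|>M$ contribute at most $64C_1KTz^{-1}\sum_{|m|>M}(1+m^2)^{-1}$.

The remaining pairs have $u_1\wedge u_2\ge2^{-M}v_0$. If $R(u)$ occurs for one of them, then by (6.4) both components oscillate by more than $2^{-M-1}v_0$ on a common subinterval of $[0,T]$ of length $3\Delta_n$. Should this happen for infinitely many $n$, both components would jump at any accumulation point of these intervals, which is impossible on $\Omega_T^{(0)}$. The contribution of the third group therefore tends to zero. Let $n\to\infty$, and then $\eta\to0$ and $M\to\infty$. □

6.4. *Proof of Theorem 4.2.* We argue on the event where (2.2) holds. For $t\in(0,T)$, define $i=i_n(t)$ by $(i-2)\Delta<t\le(i-1)\Delta$. Then $4\le i\le N-1$ for large $n$. The interval attached to $Y_{i-2}$ in (2.2) lies in $[0,t)$, and the one attached to $Y_i$ lies in $[t,T]$.

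PROOF OF (a). The process has no fixed time of discontinuity, so almost every path in $\Omega_T^{(j)}$ has a common jump at some $t\in(0,T)$. Take a dyadic $v\le1$ such that both jump sizes are at least $2v$ in absolute value. Take $h\in(0,t)$ such that both components oscillate by at most $v/40$ on $[t-h,t)$ and on $[t,t+h]$.

For large $n$, the number $v$ is a level, $J_i((v,v))$ occurs, and $G_i^k(v)\ge h/(2\Delta)$ for $k=1,2$. Thus $\Psi_n\ge v^rh/(2\Delta)>z_n$. □

PROOF OF (b). By independence and dominated convergence, we may fix $\tau=t$. Let $u_k$ be the power of $2$ in $(a_{n,k}/4,a_{n,k}/2]$. It is a level, and $\pi(u)\le3\pi(a_n)$. Define $L_k(u)$ by (6.5) with $z=z_n$, and let $g_k=[L_k(u)]+1$. From (4.3) and $\inf z_n>0$ we get
$$(g_k+3)\,\Delta\,u_k^{-\beta_k}\to0.\tag{6.8}$$
In particular $g_k\le i-5$ for large $n$.

Consider the event that
$$\operatorname{osc}(X^k;[(j-3)\Delta,j\Delta])\le u_k/40\qquad\text{for }i-2-g_k\le j\le i,\ k=1,2.$$
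On it, (2.2) gives $G_i^k(u_k)\ge g_k>L_k(u)$ and $|Y_i^k-Y_{i-2}^k|\ge2u_k-u_k/20>u_k$. Hence $\Psi_n>z_n$.

This event depends on $X$ only, so to estimate its probability we may assume that (2.1) holds for all times with one constant $K$. By Lemma 6.1, its complement has probability at most
$$\sum_k(g_k+3)\big(3e^{-u_k^2/(CK\Delta)}+CK\Delta u_k^{-\beta_k}\big)$$
for a numerical constant $C$. This tends to zero by (6.8), $g_k\le N$ and $u_k/\ell_n\to\infty$. □

6.5. *Proof of Theorem 5.2.* We first imitate the added common jump by disjoint jumps, at one sampling frequency. We then superpose these imitations along a sparse sequence of frequencies, by a gliding hump argument.

*Step 1. Reductions.* We may pass to a subsequence and exchange the two components. If $\beta_1=0$, then $\Delta a_{n,1}^{-\beta_1}a_{n,2}^{-r}\to\infty$ implies $a_{n,2}=o(\sqrt\Delta)$. It is therefore enough to treat three cases:

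- (A) $\beta_1>0$ and $\Delta a_{n,1}^{-\beta_1}a_{n,2}^{-r}\to\infty$;
- (B) $a_{n,1}=o(\sqrt\Delta)$;
- (C) $\|a_n\|=o(\ell_n)$.

Let $W$ be a standard planar Brownian motion. Let $Z$ be obtained by adding to $W^1$ and $W^2$ two symmetric pure jump Lévy processes, independent of each other and of $W$, with Lévy measures
$$F^k(dy)=\beta_k|y|^{-1-\beta_k}1_{\{|y|\le1\}}dy+A_0(\epsilon_1+\epsilon_{-1})(dy).$$
Here $\epsilon_y$ is the Dirac mass at $y$, and $A_0$ is so large that both components jump in $[0,T]$ with probability at least $1-\eta/2$. The process $Z$ satisfies (H) and (K-$\beta_1,\beta_2$), and it has no common jumps.

We shall use the following comparison. Let $(R,R')$ be a pair of processes starting at $0$ and independent of $W$, such that $R-R'$ has total variation at most $d$ on $[0,T]$. Then
$$|\mathbb E\varphi_n(W+R)-\mathbb E\varphi_n(W+R')|\le d/\sqrt{\Delta_n}.\tag{6.9}$$
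Indeed, given $(R,R')$, the two vectors of increments are Gaussian with covariance $\Delta_nI$, and their means are at Euclidean distance at most $d$.

*Step 2. Case (C).* We use the classical second moment method (see [5]). Given $Z-W$, the likelihood ratio of the data from $Z^{(a_n)}$ with respect to those from $Z$ is $1+\frac\Delta T\sum_{i\le N}(\mathcal L_i-1)$. Here the $\mathcal L_i$ are independent, with mean $1$ and second moment $e^{\|a_n\|^2/\Delta}$. The variance of the ratio is at most $(\Delta/T)e^{\|a_n\|^2/\Delta}\to0$. By validity,
$$\mathcal P_n(Z)\le\mathbb E\varphi_n(Z)+o(1)\le\alpha+\eta/2+o(1).$$

*Step 3. A class of backgrounds.* A *graft* is specified by a size $v\in(0,1]$, a rate $\Lambda>0$ and a predictable process $H$ with values in $[0,1]$. We require $H$ to be a function of the jumps of $Z^1$ larger than some positive number, called the threshold of the graft.

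Take a new independent Poisson process of rate $\Lambda$, with i.i.d. marks $(\zeta,U)$ uniform on $\{-1,1\}\times[0,1]$. Let $S$ be its first point $t$ with $U<H_t$, and let $\zeta$ be the sign attached to that point. The graft is the process $(0,\zeta v)1_{[S,\infty)}$.

Let $\mathcal X$ be the class of processes obtained by adding finitely many grafts to $Z$. In the notation of (H), a graft has coefficient $\delta=(0,\zeta v)1_{\{U<H_t,\,t\le S\}}$, with envelope $v$, on a mark space of mass $\Lambda$. It adds no drift, by symmetry. Every atom of the driving Poisson measure moves at most one component. Hence every $X\in\mathcal X$ satisfies (H) and (K-$\beta_1,\beta_2$) and has no common jumps. Moreover, $X-W$ is independent of $W$.

For the same reasons, we may add infinitely many grafts if $\sum v_p<\infty$ and $\sum\Lambda_pv_p^r<\infty$. The resulting process has no common jumps and satisfies (H). It also satisfies (K-$r$), since $(v_p/v)^2\wedge1\le(v_p/v)^r$.

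*Step 4. Imitation at one frequency.*

LEMMA 6.4. *Assume (A) or (B), and let $X\in\mathcal X$ and $c>0$. For all large $n$, there is a graft of size $v=a_{n,2}$ and rate $\Lambda=cv^{-r}$ whose addition to $X$ gives a process $X'$ with*
$$\mathbb E\varphi_n(X')\ge\mathcal P_n(X)-o(1).$$

PROOF. Write $\bar\varphi=1-\varphi_n$ and $a=a_{n,1}$. Note that $\Lambda\to\infty$.

In case (B), take $H_t=1/(\Lambda(T-t))$ for $t\le T-1/\Lambda$, and $H_t=0$ afterward. Then $S$ is independent of $X$, it has density $1/T$ on $(0,T-1/\Lambda)$, and it is infinite otherwise. By (6.9),
$$\mathbb E\bar\varphi(X')\le\frac1{\Lambda T}+\frac a{\sqrt\Delta}+\mathbb E\bar\varphi\big(X+(a,\zeta v)1_{[\tau,\infty)}\big)\le o(1)+1-\mathcal P_n(X).$$

In case (A), put
$$M_0=F^1((a,2a])=(1-2^{-\beta_1})a^{-\beta_1},\qquad M=M_0\wedge\big(\Lambda^{-1/2}\Delta^{-1}\vee\Delta^{-1/2}\big).$$
Condition (A) says that $M_0\Lambda\Delta\to\infty$. Therefore
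$$M\to\infty,\qquad M\Delta\to0,\qquad M\Lambda\Delta\to\infty.\tag{6.10}$$
Choose an interval $B\subset(a,2a]$ with $F^1(B)=M$. For $i\le N$, let $\xi_i$ count the jumps of $Z^1$ with size in $B$ during $((i-1)\Delta,(i-\frac12)\Delta]$. The $\xi_i$ are i.i.d. Poisson variables with mean $\theta=M\Delta/2$. Call the $i$th sampling interval *primed* if $\xi_i\ge1$.

Put $m=\lceil N\theta\rceil$, $p=1-e^{-\Lambda\Delta/2}$ and $m'=[m+1-1/p]$. By (6.10), $m\to\infty$ and $mp\to\infty$, so $m'/m\to1$. The number $P$ of primed intervals is binomial with mean $N(1-e^{-\theta})\sim m$, so $P/m\to1$ in probability.

For $j\le m'$ we have $1/(m-j+1)\le p$. Hence there is $h_j\in[0,1]$ with
$$1-e^{-h_j\Lambda\Delta/2}=\frac1{m-j+1}.$$
Let $H=h_j$ on the second half of the $j$th primed interval, for $j\le m'\wedge P$, and let $H=0$ elsewhere. This process is predictable. Given $X$, the time $S$ falls in the $j$th primed interval with probability
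$$\frac1{m-j+1}\prod_{l<j}\Big(1-\frac1{m-l+1}\Big)=\frac1m,\qquad j\le m'\wedge P.$$
In particular, $\mathbb P(S\le N\Delta)=\mathbb E(m'\wedge P)/m\to1$.

Write $X[i,x]$ for the data of $X$ with $x$ added to the $i$th increment. Since $1_{\{\xi_i\ge1\}}\le\xi_i$,
$$\mathbb E\bar\varphi(X')\le o(1)+\frac1m\sum_{i=1}^N\mathbb E\big(\xi_i\,\bar\varphi(X[i,(0,\zeta v)])\big),\tag{6.11}$$
where $\zeta$ is an independent symmetric sign.

For large $n$, the number $2a$ is below the thresholds of the grafts in $X$. Then $X$ is the sum of the jumps of $Z^1$ with size in $B$ and of a process independent of them. We apply to these jumps the Mecke formula [10, Theorem 4.1]. It states that, for a Poisson process $\Pi$ with intensity measure $\nu$ and a measurable $g\ge0$,
$$\mathbb E\sum_{y\in\Pi}g(y,\Pi)=\int\mathbb Eg(y,\Pi+\epsilon_y)\,\nu(dy).$$
So the $i$th expectation in (6.11) equals $\theta\,\mathbb E\bar\varphi(X[i,(\xi,\zeta v)])$, where $\xi$ is independent of the rest and has law $F^1(\cdot\cap B)/M$.

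The vector $(\xi,\zeta v)$ lies in the set that defines $\mathcal P_n(X)$. For every $x$ in that set,
$$\frac\Delta T\sum_{i=1}^N\mathbb E\bar\varphi(X[i,x])\le\mathbb E\bar\varphi(X^{(x)})\le1-\mathcal P_n(X).$$
Since $\theta/m\le1/N=(1+o(1))\Delta/T$, the right-hand side of (6.11) is at most $1-\mathcal P_n(X)+o(1)$. □

*Step 5. Conclusion in cases (A) and (B).* Suppose that $\liminf_n\mathcal P_n(X)>\alpha+\eta$ for all $X\in\mathcal X$. Start with $X(0)=Z$. Given $X(p-1)\in\mathcal X$, apply Lemma 6.4 with $c=2^{-p}$ to obtain $X(p)\in\mathcal X$. Do so at a stage $n_p>n_{p-1}$ so large that
$$\mathbb E\varphi_{n_p}(X(p))\ge\alpha+\eta,\qquad v_p=a_{n_p,2}\le2^{-p}\Big(1\wedge\min_{1\le l<p}\sqrt{\Delta_{n_l}}\Big).\tag{6.12}$$

Let $X(\infty)$ be $Z$ with all these grafts added. We have $\sum\Lambda_pv_p^r=1$. By Step 3, $X(\infty)$ satisfies (H) and (K-$r$) and has no common jumps. It also has $\mathbb P(\Omega_T^{(d)})\ge1-\eta/2$. Validity therefore gives
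$$\limsup_n\mathbb E\varphi_n(X(\infty))\le\alpha+\eta/2.$$
On the other hand, $X(\infty)-X(p)$ has total variation at most $2^{-p}\sqrt{\Delta_{n_p}}$. By (6.9) and (6.12), $\mathbb E\varphi_{n_p}(X(\infty))\ge\alpha+\eta-2^{-p}$ for every $p$. This is a contradiction. □

6.6. *Proof of Theorem 5.4.* Let $X(0)$ be the process $Z$ of Section 6.5, with $\beta_1=\beta_2=1$. Suppose that $X(p-1)$ satisfies (H) and has no common jumps, and that $n_1<\dots<n_{p-1}$ have been chosen. Take $v_p>0$ obeying the bound in (6.12).

Let $S_p$ be an independent exponential time with $\mathbb P(S_p<T)\ge1-2^{-p}$. Let $\zeta_p,\zeta_p'$ be independent symmetric signs, each revealed at the time of the jump that carries it. The process
$$\widetilde X=X(p-1)+v_p(\zeta_p,\zeta'_p)1_{[S_p,\infty)}$$
satisfies (H). By hypothesis, there is $n_p>n_{p-1}$ with $\mathbb E\varphi_{n_p}(\widetilde X)\ge1-2^{1-p}$.

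Define $X(p)$ by delaying the new jump of the second component until the first point after $S_p$ of another independent Poisson process. Choose the rate of that process so large that the data at stage $n_p$ change with probability at most $2^{-p}$. Then $X(p)$ satisfies (H) and has no common jumps.

The processes $X(p)$ converge uniformly to a process $X$. The added jumps have total size at most $2\sum v_p<\infty$, so $\|\delta\|$ is integrable for $\mathbb P\otimes dt\otimes\lambda$ on the union of the added mark spaces. Thus $X$ is an Itô semimartingale with $b=0$, $\sigma=I$ and $\delta^1\delta^2=0$, and $\mathbb P(\Omega_T^{(d)})=1$. Finally, (6.9) gives $\mathbb E\varphi_{n_p}(X)\ge1-5\cdot2^{-p}$. □

6.7. *Proof of Proposition 5.5.* Let $\Delta_i^nX$ denote the $i$th increment and let $f(x)=x_1^2x_2^2$. Put $S_n=\Delta^{-1}\sum_if(\Delta_i^nX)$, and define $S'_n$ in the same way from the increments over the mesh $k\Delta$, for a fixed integer $k\ge2$. We use two facts from [8].

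First, the test of their Theorem 5.3(b) compares $S_n-\widehat A_n$ with a simulated upper $\alpha$-quantile of a variable $\widehat D_n$. Here $\widehat A_n$ is the multipower variation (4.4) or the truncated sum (4.5) of [8], and $\widehat D_n$ is given by their (4.15). For the process $X$, the variable $S_n-\widehat A_n$ converges stably to a limit $\widetilde D$, and the conditional law of $\widehat D_n$ converges in probability to that of $\widetilde D$ (their Theorems 4.1, 4.2 and 4.4). The limit $\alpha$ for the rejection probability is deduced from these two convergences.

Second, the tests of their Theorem 5.2 reject when $|S_n'/S_n-1|$ exceeds a cutoff that tends to zero. For $X$, the pair $(S_n,S_n')$ converges in law to a pair of positive and almost surely distinct variables (their Theorems 3.1 and 8.6).

All these convergences survive the addition of terms that are $o_{\mathbb P}(1)$. So it suffices to show that $S_n$, $S_n'$, $\widehat A_n$ and $\widehat D_n$ change by $o_{\mathbb P}(1)$ when $X$ is replaced by $X^{(x_n)}$.

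Only the increment containing $\tau$, say of index $\iota$, is affected. The increments of $X$ within a fixed distance of $\iota$ are $O_{\mathbb P}(\sqrt\Delta)$. Hence $f(\Delta^n_\iota X)=O_{\mathbb P}(\Delta^2)$ and
$$f(\Delta_\iota^nX+x_n)=\big(x_{n,1}x_{n,2}+O_{\mathbb P}(\|x_n\|\sqrt\Delta+\Delta)\big)^2=o_{\mathbb P}(\Delta).$$
This settles $S_n$ and the truncated sum, and the same argument settles $S'_n$. The multipower variation is $\Delta^{-1}$ times a sum of products of four consecutive absolute increments, so it changes by $O_{\mathbb P}(\|x_n\|\sqrt\Delta)$.

Finally, $\widehat D_n$ is a sum of nonnegative terms. Its $i$th term involves only the increments with $|j-i|\le k_n+1$, where $k_n\to\infty$ and $k_n\Delta\to0$. The conditional mean of that term given the data is at most
$$\frac{\|\Delta_i^nX\|^2}{k_n\Delta}\sum_{0<|j-i|\le k_n+1}\|\Delta_j^nX\|^2.$$
Only the terms with $|i-\iota|\le k_n+1$ are affected. Given $\tau$, the increments of either process are independent, and the $j$th has second moment $O(\Delta+\|x_n\|^21_{\{j=\iota\}})$. For either process, the affected terms therefore have total expectation $O(k_n\Delta+\|x_n\|^2)\to0$. □
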